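\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\addtocounter{section}{-1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\abz}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stat}[1]{\abz{#1}\itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent\textsc{#1.}\ }{\ Q.E.D.\par\medskip}

\title{Heisenberg spin systems that are integrable,\\
the classical Gaudin systems, and one exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the completely integrable Hamiltonians
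$\sum J_{ij}\langle s_i,s_j\rangle$ on very general products of $N$ coadjoint
orbits of a simple Lie group, the integrals being rational functions of
arbitrary degree. For every $N$ and every simple Lie algebra other than $\slt$
these are exactly the Gaudin systems and the systems assembled from them. For
$\slt$ there is one more building block, a system of four spins with a quartic
integral. We also prove that the classical Heisenberg model on a hypercubic
lattice of any dimension, with arbitrary lengths of the spins, has no rational
first integral independent of the energy and the total spin.
\end{abstract}

\section{Introduction}

This paper determines which of the Hamiltonians
\[
H_J=\sum_{i<j}J_{ij}\langle s_i,s_j\rangle ,\qquad
(s_1,\dots,s_N)\in O_1\times\dots\times O_N\subset\g^N,
\]
are completely integrable. Here $\g\cong\g^*$ is a simple Lie algebra and the
$O_i$ are coadjoint orbits. We first recall where the question comes from and
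then describe the answer and the method.

Panasyuk \cite{P} showed that the reduction of a Jordan bi-Poisson structure on
a generic product of orbits by the diagonal action is Kronecker. The resulting
complete involutive family is the classical Gaudin system \cite{G}. It contains
$H_J$ for $J_{ij}=(w_i-w_j)/(z_i-z_j)$. More examples arise when one spin of an
integrable system is replaced by the total spin of another. These constructions
account for $2N-3$ of the $N(N-1)/2$ parameters, and one would like to know
whether they miss anything.

For $\g=\mathfrak{so}_3$ the $H_J$ are the classical Heisenberg magnets.
Steinigeweg and Schmidt \cite{SS} raised the problem of characterizing the
integrable ones. They conjectured that integrability is always due to integrals
of the same quadratic form as $H_J$. For couplings equal to $0$ or $1$ they
proved that enough such integrals exist iff the graph of the couplings has no
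induced path on four vertices. Commuting quadratic Hamiltonians are studied in
general in \cite{AFV}. These works do not exclude integrals of higher degree.
For quantum chains there are theorems on the absence of \emph{local} conserved
quantities, see \cite{ShS}; we impose no locality.

Our first main result (Theorem 3.1) solves the problem for very general orbits
and rational integrals. If $\g\ne\slt$, the constructions above miss nothing.
If $\g=\slt$, they miss one building block: four spins at the vertices of a
tetrahedron whose opposite edges carry equal couplings. This block has a second
form, in which one of the spins and the total spin exchange their roles. It is
also integrable for unit spins, so the conjecture of \cite{SS} is false. On
nilpotent orbits its two forms become known systems on $\mathfrak{so}_4$: a pair
of Euler tops and a case of Bogoyavlensky \cite{B}.

The other results hold on \emph{every} product of nonzero orbits. An induced
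path on four vertices in the graph of nonzero couplings excludes rational
integrability (Theorem 4.1). Thus for graphs the conjecture of \cite{SS} is true
in the class of rational integrals. On chains, rings and hypercubic lattices
there is no additional rational integral at all (Theorem 4.4).

The method belongs to the circle of ideas of Ziglin \cite{Z} and of Morales-Ruiz
and Ramis \cite{MR}, and uses the cotangent lift as in \cite{AZ}. We single out
a consequence of integrability which survives restriction, reduction and passage
to a limit; compare the specialization theorem of Casale and Davy \cite{CD}. For
four spins, any one of them or the total spin can be made infinitely small,
which leads to five Bessel equations. Their parameters satisfy
$\sum 1/\Lambda_k=-2$, whereas solvability would require $\Lambda_k\ge0$.
Relations of this kind were used for homogeneous potentials in \cite{MP}. The
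tetrahedron appears exactly where the offending Bessel equation cannot be
formed.

To sum up, what appears to be new is: 1) the classification; 2) the exceptional
block as an integrable Heisenberg system with arbitrary lengths of the spins; 3)
the nonintegrability theorems for prescribed orbits.

Sections 1 and 2 contain the preparations, on algebraic vector fields and on
couplings respectively; the integrable cases are constructed in 2.6. Section 3
gives the classification. Section 4 treats graphs and lattices and ends with
remarks on the scope of the results.

\section{Tame vector fields and their degenerations}

\abz{1.1. Conventions} Varieties are complex algebraic, and vector fields are
regular fields on smooth varieties. A trajectory is the germ of an integral
curve. A subset of an irreducible variety is \emph{thick} if it is not contained
in a countable union of proper subvarieties. A \emph{very general} point is one
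outside such a union. A Hamiltonian on a symplectic variety of dimension $2n$ is
\emph{rationally integrable} if it has $n$ independent rational first integrals
in involution.

\abz{1.2. Definition} Let $v$ be a vector field on $X$, and let $\hat v$ be the
Hamiltonian field of the function $\xi\mapsto\xi(v)$ on $(T^*X,\omega)$. Its
trajectories are the solutions of the adjoint variational equations of $v$. A
point $x\in X$ is \emph{tame} if for every $z\in T_x^*X$ the Zariski closure
$Y_z$ of the trajectory of $\hat v$ through $z$ is isotropic. The field $v$ is
tame if all points are tame.

\begin{stat}{1.3. Proposition}
If the tame points of an irreducible subvariety $P\subset X$ form a thick subset
of $P$, then all points of $P$ are tame.
\end{stat}
\begin{pf}
We may assume that $X$ is affine and $P$ is closed. Let $\gamma:A\to T^*X$ be a
morphism from an irreducible affine variety. Consider the functions $f$ on
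$A\times T^*X$ with $(\hat v^kf)(a,\gamma(a))=0$ for all $k$ and $a$. They form
the kernel of a homomorphism to $\C[A][[t]]$, so they define an irreducible
variety $\cY$. Its fibre $\cY_a$ contains $Y_{\gamma(a)}$.

For $f$ in a fixed finite-dimensional subspace of $\C[T^*X]$, vanishing on
$Y_{\gamma(a)}$ is a linear system with coefficients in $\C[A]$. Where its rank
is maximal, each solution is the value at $a$ of a solution over $\C[A]$. Hence
$\cY_a=Y_{\gamma(a)}$ for very general $a$. It follows that if $Y_{\gamma(a)}$ is
isotropic for a thick set of $a$, then $\omega$ vanishes on the general fibre of
$\cY\to A$, and $Y_{\gamma(a)}$ is isotropic for very general $a$.

Taking $A=T^*X|_P$, we see that $Y_z$ is isotropic for very general $z$ over
$P$. Now let $z$ be any point over $P$. Take for $A$ a smooth curve whose image
in $T^*X|_P$ contains $z=\gamma(a_0)$ and a very general point. If $c$ is a
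local coordinate at $a_0$, then $dc\wedge\omega=0$ on $\cY$. In the normalized
blow-up of $\cY$ along $\{a_0\}\times Y_z$ some divisor $D$ dominates $Y_z$.
Near a general point of $D$ we have $D=\{u=0\}$ and $c=u^m$ for an analytic
coordinate $u$. So $du\wedge\omega=0$. Thus $\omega$ vanishes on $D$, and
therefore on $Y_z$.
\end{pf}

\begin{stat}{1.4. Proposition}
Let a morphism $\varphi:W\to X$ carry a vector field $w$ to $v$. If $x\in W$ is
tame, so is $\varphi(x)$. The converse holds if $d_x\varphi$ is injective.
\end{stat}
\begin{pf}
Let $x(t)$ be the trajectory of $x$ and $\eta(t)$ a trajectory of $\hat v$ over
$\varphi(x(t))$. Then $\varphi^*\eta(t)$ is a trajectory of $\hat w$. If
$d_x\varphi$ is injective, all trajectories over $x(t)$ arise in this way. The
closure of $(x(t),\eta(t))$ in $W\times_XT^*X$ dominates the closures of $\eta$
and of $\varphi^*\eta$, and the two symplectic forms have the same pull-back to
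$W\times_XT^*X$. So one closure is isotropic iff the other is.
\end{pf}

\begin{stat}{1.5. Corollary}
\begin{enumerate}
\item[(a)] Let $W,X$ in 1.4 be irreducible. If $w$ is tame and $\varphi$ is
dominant, then $v$ is tame. If $\varphi(W)$ consists of tame points and
$\varphi$ is generically finite onto its image, then $w$ is tame.
\item[(b)] Let $\eps:\cX\to\C$ be a smooth morphism with $\cX$ irreducible, and
let $v$ be tangent to its fibres. If $v$ is tame on the fibres $\eps\ne0$, it is
tame on the fibre $\eps=0$.
\item[(c)] The field of a rationally integrable Hamiltonian is tame.
\end{enumerate}
\end{stat}
\begin{pf}
Items (a) and (b) follow from 1.3 and 1.4. In (c) let $F_1,\dots,F_n$ be the
integrals and $v_1,\dots,v_n$ their Hamiltonian fields. The $2n$ functions
$F_i$, $\xi(v_i)$ are first integrals of $\hat v$ in involution. Over the open
set where the $F_i$ are regular and independent, their level sets are Lagrangian
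submanifolds. Now apply 1.3.
\end{pf}

We shall use a classical fact \cite{MaR}. The Whittaker equation
\[
w''=\Bigl(\frac14-\frac kz+\frac{m^2-1/4}{z^2}\Bigr)w
\]
has differential Galois group $SL_2$ over $\C(z)$ if $k\pm m\notin\frac12+\Z$.
For $k=0$ it is a form of the Bessel equation of order $m$.

\begin{stat}{1.6. Proposition}
Regard the equation
\begin{equation}\label{test}
\ddot q=U(t)q+\gamma
\end{equation}
as a vector field on the space with coordinates $(t,q,\dot q)$. It is not tame
in the following cases:
\begin{enumerate}
\item[(a)] $\gamma=0$, $U=1+\Lambda/t^2$, and $\Lambda\ne n(n+1)$ for all $n\in\Z$;
\item[(b)] $\gamma=0$, $U=1+\kappa/t+\Lambda/t^2$, with $\Lambda$ arbitrary and
$\kappa$ very general;
\item[(c)] $\gamma=0$, $U=\kappa t^2$, $\kappa\ne0$;
\item[(d)] $\gamma=1$, $U=1+2/t^2$.
\end{enumerate}
\end{stat}
\begin{pf}
The momentum conjugate to $\dot q$ is an arbitrary solution of $\ddot y=Uy$. If
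the field is tame, $L=\C(t,q,\dot q,y,\dot y)$ has transcendence degree at most
$3$ for all solutions $q,y$.

In (a) and (b) the substitution $z=2t$ gives a Whittaker equation with group
$SL_2$. So does $q=t^{-1/2}w(\sqrt\kappa\,t^2)$ in (c), with $k=0$, $m=1/4$. For
linearly independent $q,y$ the transcendence degree is therefore $4$.

In (d) the homogeneous equation has the solutions $y_\pm=e^{\pm t}(1\mp1/t)$.
Take $y=y_+$. Then $L$ contains $e^t$, hence $y_-$, and also the functions
$\dot qy_\pm-q\dot y_\pm$, whose derivatives are $y_\pm$. So $L$ contains
primitives of $e^t/t$ and $e^{-t}/t$. By Ostrowski's theorem (see \cite{K}) they
are algebraically independent over $\C(t,e^t)$ unless a nontrivial constant
linear combination of them lies in that field. Expanding such a combination in
powers of $e^t$ would give a rational solution of $\dot r\pm r=1/t$. The orders
of poles show that there is none. Again the degree is $4$.
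\end{pf}

\section{Couplings, their cubic invariant, and the integrable cases}

\abz{2.1. Definition} A \emph{coupling} on a set $I$ of $N\ge2$ elements is a
family of complex numbers $J_{ij}=J_{ji}$, $i\ne j$. For any Lie algebra $\q$ it
defines the vector field $v_J$ on $\q^I$:
\begin{equation}\label{eom}
\dot s_i=[B_i,s_i],\qquad B_i=\sum_{j\ne i}J_{ij}s_j .
\end{equation}
From now on $\g$ is a complex simple Lie algebra with adjoint group $G$. For
$\q=\g$ the field $v_J$ is, up to sign, the Hamiltonian field of $H_J$.

A \emph{Gaudin coupling} is one of the form $J_{ij}=(w_i-w_j)/(z_i-z_j)$ with
distinct $z_i$. A coupling on four elements is \emph{exceptional} if, for some
numbering, the numbers $c_1=J_{23}$, $c_2=J_{13}$, $c_3=J_{12}$ are distinct and
one of the following holds for all $\{i,k,l\}=\{1,2,3\}$:
\[
\text{(E1)}\quad J_{i4}=c_i,\qquad\qquad
\text{(E2)}\quad J_{i4}=(c_k+c_l)/2 .
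\]
A \emph{module} is a subset $M\subset I$ such that, for every $k\notin M$, the
number $J_{ik}$ does not depend on $i\in M$. It is \emph{proper} if
$2\le|M|<N$. Write $J/M$ for the restriction of $J$ to the union of
$I\setminus M$ and one element of $M$. With $S_M=\sum_{i\in M}s_i$ we have
\begin{equation}\label{glue}
H_J=H_{J|M}+H_{J/M}\bigl(S_M,(s_k)_{k\notin M}\bigr).
\end{equation}
Let $\cC(\g)$ be the smallest class which contains the Gaudin couplings, contains
the exceptional ones if $\g=\slt$, and contains $J$ whenever it contains $J|M$
and $J/M$ for a proper module $M$.

\abz{2.2. Notations} Put $\hat I=I\sqcup\{0\}$, $s_0=-S_I$, $J_{0i}=0$. This
identifies $\q^I$ with $Z=\{s\in\q^{\hat I}\mid\sum s_i=0\}$. A \emph{gauge
transformation} replaces $J_{ij}$ by $J_{ij}+u_i+u_j$ for $i,j\in\hat I$. On $Z$
it adds $[\xi,s_i]$ to $\dot s_i$, where $\xi=\sum u_js_j$, and it adds the
Casimir function $-\sum u_i\langle s_i,s_i\rangle$ to $H_J$.

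For any $o\in\hat I$ there is a gauge \emph{rooted at} $o$, that is, with all
$J_{oi}=0$. It is unique up to adding a common constant to the remaining
couplings.

For $c,y\in\C^3$ put $d_1=c_3-c_2$, $d_2=c_1-c_3$, $d_3=c_2-c_1$ and
\begin{align*}
V(c)&=(c_1-c_2)(c_2-c_3)(c_3-c_1)=d_1c_1^2+d_2c_2^2+d_3c_3^2,\\
C(c,y)&=d_1(y_2y_3+c_1y_1)+d_2(y_3y_1+c_2y_2)+d_3(y_1y_2+c_3y_3).
\end{align*}
Up to sign, $C$ is the determinant which occurs for four spins in \cite{SS}, and
the relation between the six slopes of a plane quadrangle \cite{M}. Note that
\begin{equation}\label{tri}
C\bigl(c,(\theta+nc_i)_i\bigr)=n(n+1)V(c)\quad\text{for all }\theta,n\in\C .
\end{equation}
The function
\[
\Delta(i,j,k,l)=V(J_{ij}+J_{kl},\,J_{ik}+J_{jl},\,J_{il}+J_{jk})
\]
is alternating and gauge invariant. For an ordered $5$-set $E\subset\hat I$ and
$k\in E$ put $\Delta_k=\pm\Delta(E\setminus k)$, with signs alternating along
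$E$ and starting with $+$. Define
\[
C(E)=-\frac12\sum_{k\in E}\Delta_k,\qquad
\Lambda_k=C(E)/\Delta_k\quad(\Delta_k\ne0).
\]
The numbers $\Lambda_k$ depend neither on the gauge nor on the ordering.

\begin{stat}{2.3. Lemma}
\begin{enumerate}
\item[(a)] Let $E=(o,1,2,3,4)$ be rooted at $o$, and put
$c=(J_{23},J_{13},J_{12})$, $y_i=J_{i4}$. Then $\Delta_4=V(c)$ and
$C(E)=C(c,y)$.
\item[(b)] If $C(E)\ne0$, then $\Delta_k\ne0$ and
$\operatorname{Re}\Lambda_k<0$ for some $k\in E$.
\item[(c)] A $6$-set cannot have exactly one $5$-subset with $C\ne0$.
\end{enumerate}
\end{stat}
\begin{pf}
The five numbers $\Delta_k$ are
\[
-V(c+y),\quad V(c_1,y_2,y_3),\quad V(y_1,c_2,y_3),\quad V(y_1,y_2,c_3),\quad V(c).
\]
In their sum the terms of degrees $0$ and $3$ in $y$ cancel. Those of degrees
$1$ and $2$ give $-2\sum d_ic_iy_i$ and $-2(d_1y_2y_3+d_2y_3y_1+d_3y_1y_2)$. This
proves (a). Item (b) follows from $\sum\Delta_k/C(E)=-2$. Finally, $C$ is a
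simplicial coboundary, so its alternating sum over the $5$-subsets of a $6$-set
is zero.
\end{pf}

\abz{2.4. Definition} A $5$-set $E\subset\hat I$ is \emph{exceptional with centre}
$o$ if, in a gauge rooted at $o$, the coupling on $E\setminus o$ is of type (E1).

In this case (\ref{tri}) gives $\Lambda_k=2$ for $k\ne o$. The relation
$\sum\Delta_k/C(E)=-2$ then gives $\Lambda_o=-1/4$. In particular all $\Delta_k$
are nonzero.

If the set in 2.3(a) is rooted at $4$ instead of $o$, then $J_{io}=-y_i$ and
$J_{kl}=c_i-y_k-y_l$. These agree for all $i$ iff $y_i=(c_k+c_l)/2$. Hence (E2)
describes an exceptional $5$-set rooted at a point other than its centre.

\begin{stat}{2.5. Proposition}
Suppose that $J$ has no proper module and that $C(E)=0$ for every $5$-set $E$
containing $0$. Then $J$ is a Gaudin coupling.
\end{stat}
\begin{pf}
We may assume $N\ge3$. First we show that
\begin{equation}\label{iso}
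J_{13}=J_{23}\ \Longrightarrow\ J_{12}=J_{13}
\end{equation}
for any three elements $1,2,3$ of $I$. If $c_1=c_2$, then
$C(c,y)=(c_3-c_1)(y_2-y_1)(y_3-c_1)$. Suppose that
$J_{13}=J_{23}=\theta\ne J_{12}$. On the set $\{i\ne3\mid J_{i3}=\theta\}$ join
$i$ and $i'$ when $J_{ii'}\ne\theta$. Let $M$ be the component containing $1,2$,
and let $k\notin M$. If $k=3$ or $J_{k3}=\theta$, then $J_{ik}=\theta$ on $M$.
Otherwise the factorization gives $J_{ik}=J_{i'k}$ whenever $i,i'$ are joined.
So $M$ is a proper module, a contradiction.

The $J_{ij}$ are not all equal, so by (\ref{iso}) there is a triple $1,2,3$ with
distinct $c_1,c_2,c_3$. The points $P_i=(c_i,-c_kc_l)\in\C^2$ form a triangle
whose side $P_kP_l$ has slope $J_{kl}$. The determinant of the three lines
through the $P_i$ with slopes $y_i$ is $\pm C(c,y)$. By homothety, $C=0$ expresses
projective concurrence for every nondegenerate triangle with these slopes.

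For $j\ne1,2,3$ the lines through the $P_i$ with slopes $J_{ij}$ are thus
concurrent. By (\ref{iso}) they are not all parallel, so they meet in a unique
point $P_j\in\C^2$. This point is not a vertex: $P_j=P_1$ would give
$J_{2j}=J_{12}$ and $J_{3j}=J_{13}$, whence $J_{12}=J_{1j}=J_{13}$.

So for two such indices $j,k$ the line of some side, say $P_1P_2$, contains
neither $P_j$ nor $P_k$. Apply concurrence to the triangle $P_1P_2P_j$ and the
index $k$. It shows that $P_k$ lies on the line through $P_j$ with slope
$J_{jk}$. Writing $P_i=(z_i,w_i)$, we get $w_i-w_j=J_{ij}(z_i-z_j)$ for all
$i,j$. The indices with a given value of $z_i$ form a module, so the $z_i$ are
distinct.
\end{pf}

Put $\ell=\operatorname{rank}\g$ and $\mathbf b=(\dim\g+\ell)/2$. An involutive
set of functions on $\g^N$ is \emph{complete} if it contains $N\mathbf b$
independent ones.

\begin{stat}{2.6. Proposition}
If $J\in\cC(\g)$, then $H_J$ has $(N-1)\mathbf b+\ell$ independent $G$-invariant
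polynomial first integrals in involution. They can be extended to a complete
involutive set of polynomial first integrals.
\end{stat}
\begin{pf}
For a Gaudin coupling, $H_J$ is a linear combination of the residues of
$\langle\mu(z),\mu(z)\rangle$, where $\mu(z)=\sum s_i/(z-z_i)$. By
\cite[4.4--4.8]{P} the invariants of $\mu(z)$ form a complete involutive set on
the quotient by $G$ of a generic product of orbits. Together with the Casimir
functions this gives $(N-1)\mathbf b+\ell$ polynomials.

Consider (E1), with $\slt$ realized as $\C^3$ with the vector product. The
function $|S_I|^2$ commutes with all invariants, so we may assume $\sum c_i=0$.
Put $x_0=S_I$ and $x_i=s_i+s_4-s_k-s_l$. Then $H_J=\frac14\sum c_i|x_i|^2$, and
\[
\dot x_0=0,\qquad 2\dot x_1=c_1\,x_1\times x_0-d_1\,x_2\times x_3
\quad\text{and cyclically.}
\]
Let
\begin{equation}\label{F}
F=\frac{|x_0|^2|x_1|^2}{d_1}-\sum_{i=1}^3\frac{(x_0\cdot x_i)^2}{d_i}.
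\end{equation}
By Cramer's rule,
\[
\dot F=-|x_0|^2\det(x_1,x_2,x_3)+\sum_{\rm cycl}(x_0\cdot x_1)\det(x_0,x_2,x_3)=0 .
\]
The four functions $|s_i|^2$ span the same space as $\sum_{i=0}^3|x_i|^2$ and
the three functions $x_0\cdot x_i+x_k\cdot x_l$. We claim that these four,
$H_J$, $|x_0|^2$ and $F$ are independent. Put $x_0=\eps\xi$, divide the last two
functions by $\eps^2$, and take $\eps=0$ and orthonormal $x_1,x_2,x_3$. The first
five no longer involve $\xi$ and have independent differentials. The last two
are nonproportional quadratic forms in $\xi$, since the $d_i$ are not all equal.
Independence persists for small $\eps$, which proves the claim.

The Poisson algebra $\C[Z]^G$ is the Hamiltonian reduction of $\g^{\hat I}$ at
zero, so it does not depend on the root. By 2.2 and 2.4 this settles (E2) as
well.

Now let $M$ be a module. If a linear combination of differentials of invariant
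functions on $\g^M$ equals $\langle\zeta,dS_M\rangle$ at some point, then
$[\zeta,S_M]=0$ there. So a set of invariants loses at most $\ell$ in rank on a
generic fibre of $S_M$. Invariants on $\g^M$ commute with functions of $S_M$ and
of the other spins. By (\ref{glue}), the families for $J|M$ and $J/M$ therefore
combine into a family for $J$ of rank at least
$(|M|-1)\mathbf b+(N-|M|)\mathbf b+\ell$.

Finally, add $\mathbf b$ independent commuting polynomials in $S_I$, given by the
argument shift method \cite{MF}. The same count gives rank $N\mathbf b$.
\end{pf}

\abz{2.7. Remark} At the points used in the independence argument the four
lengths are equal. By the implicit function theorem, $H_J$, $|S_I|^2$, $F$ and a
component of $S_I$ are therefore independent on the product of four real unit
spheres. By \cite{SS}, four spins have enough integrals of the form $H_{J'}$
only if $C=0$. Here $C=2V(c)\ne0$. So every real coupling of type (E1) is a
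counterexample to the conjecture of \cite{SS}.

\section{The classification of integrable couplings}

We come to the first main result.

\begin{stat}{3.1. Theorem}
For a complex simple Lie algebra $\g$ and a coupling $J$ on $N\ge2$ elements the
following conditions are equivalent:
\begin{enumerate}
\item[(1)] $J\in\cC(\g)$;
\item[(2)] $H_J$ has a complete involutive set of polynomial first integrals on
$\g^N$;
\item[(3)] the union of the products of orbits on which $H_J$ is rationally
integrable is thick in $\g^N$;
\item[(4)] $v_J$ is tame on $\g^N$.
\end{enumerate}
In particular, if $J\notin\cC(\g)$, then $H_J$ is not rationally integrable on
a very general product of orbits.
\end{stat}

\noindent\textsc{Proof.} The implication (1)$\Rightarrow$(2) is 2.6, and
(2)$\Rightarrow$(3) is clear. The implication (3)$\Rightarrow$(4) follows from
1.5(c), 1.4 and 1.3. Assume (4) for the rest of the section.

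By 1.5(a), $v_J$ is tame on $\q^I$ for every quotient $\q$ of a subalgebra of
$\g$. We can always take $\q=\slt$. If $\g\ne\slt$, we can also take
$\q=\slt\ltimes\C^2$. Indeed, let $\alpha$ be a long simple root and $\beta$ an
adjacent simple root. Take the subalgebra generated by $\g_{-\alpha}$ and the
positive root spaces, and divide it by the sum of the positive root spaces other
than $\g_\alpha,\g_\beta,\g_{\alpha+\beta}$. Put $\gamma=0$ for $\q=\slt$ and
$\gamma=1$ for $\q=\slt\ltimes\C^2$.

We need several auxiliary statements. In them $e=E_{12}$, $f=E_{21}$,
$h=\operatorname{diag}(1,-1)$. Vectors of $\C^T$ are multiplied componentwise,
and $(\alpha,m)=\sum_{i\in T}\alpha_im_i$.

\begin{stat}{3.2. Lemma}
Let $o,a,b\in\hat I$ be distinct and let $T\subset\hat I\setminus\{o,a,b\}$.
Suppose that in some gauge rooted at $o$ all couplings within $T$ vanish. In
that gauge put $\alpha_i=J_{ia}$, $\beta_i=J_{ib}$ for $i\in T$. Let
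$m,r\in\C^T$ satisfy
\[
(\alpha,m)=(\alpha,r)=(\beta,r)=0,\qquad(\beta,m)=1,\qquad A:=(\alpha^2,m)\ne0,
\]
and put $\lambda=(\alpha\beta,m)$. Then equation \eqref{test} is tame for
$U=1+\kappa/t+\Lambda/t^2$, where
\[
\kappa=\frac{2(\alpha\beta,r)}A,\qquad
\Lambda=\frac{(J_{ab}-\lambda)A+\lambda^2-(\alpha^2\beta,m)}{A^2}.
\]
\end{stat}
\begin{pf}
In the original system on $Z$ put $s_b=\eps s$ and let $\eps\to0$. By 1.5(b) we
get a tame system on $Z_0=\{\sum_{i\ne b}s_i=0\}\times\q$. In it the spins
$i\ne b$ move as if $b$ were absent, and $\dot s=[B_b,s]$. It differs from the
same limit in the new gauge by the simultaneous rotation $[\xi,\cdot\,]$, where
$\xi$ is a linear combination of the $s_i$, $i\ne b$.

We construct a solution in the new gauge. Choose $n\in\C^T$ with $(\beta,n)=1$.
Let $\nu=(\gamma,0)\in\C^2$, to be omitted if $\q=\slt$; it commutes with $e$.
Put $Y=-1/(At)$, so that $\dot Y=AY^2$, and
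\[
s_a=\dot Ye,\qquad
s_i=\exp(\alpha_iY\ad e)\bigl(m_if+r_ih+n_i(e+\nu)\bigr)\quad(i\in T).
\]
Let $s_o$ be minus their sum, and let the remaining $s_i$, $i\ne b$, be zero. For
$i\in T$ we have $B_i=\alpha_i\dot Ye$. Also $B_a=AYh$ modulo $e$ and $\nu$, and
$\ddot Y=2AY\dot Y$. So (\ref{eom}) holds. Along this solution
\[
B_b(t)=f+\lambda Yh+Re+\nu,\qquad
R=1-2(\alpha\beta,r)Y-(\alpha^2\beta,m)Y^2+J_{ab}\dot Y .
\]

Let $Q$ be $SL_2$ or $SL_2\ltimes\C^2$. On $Q\times\C^*\times\q$ consider the
field $\dot g=g\xi(t)$, $\dot t=1$, $\dot s=[B_b(t),s]$. The map
$(g,t,s)\mapsto\Ad_g((s_i(t))_i,s)$ carries it to the tame field on $Z_0$. This
map has finite fibres. Indeed, the invariants
$\operatorname{tr}(s_as_i)=m_i\dot Y$ of the $\slt$-components determine $t^2$.
These components generate $\slt$, so the stabilizer in $Q$ is finite. By 1.5(a)
our field is tame, and so is its projection to $\C^*\times\q$.

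It follows that the equation $\dot\psi=B_b(t)\psi$ on $\C^2$ is tame, where $\q$
acts by linear or affine vector fields. For $\q=\slt$ use the finite equivariant
map $\psi\mapsto\det(\psi,\cdot)\psi$ from $\C^2$ to $\slt$. For
$\q=\slt\ltimes\C^2$ use the dominant equivariant map which sends a generic
affine vector field to its zero. With $\psi=(p,q)$ the equation reads
$\dot p=\lambda Yp+Rq+\gamma$, $\dot q=p-\lambda Yq$. Hence
$\ddot q=(R-\lambda\dot Y+\lambda^2Y^2)q+\gamma$, as required.
\end{pf}

\begin{stat}{3.3. Corollary}
Let $E=\{o,1,2,a,b\}$ be rooted at $o$ with $J_{12}=0$, and define
$\alpha,\beta$ on $T=\{1,2\}$ as in 3.2. If $\Delta_b\ne0$ and
$D=\alpha_1\beta_2-\alpha_2\beta_1\ne0$, then equation \eqref{test} is tame for
$U=1+\Lambda_b/t^2$.
\end{stat}
\begin{pf}
Use 2.3(a) with $c=(\alpha_2,\alpha_1,0)$ and $y=(\beta_1,\beta_2,J_{ab})$. It
gives $\Delta_b=\alpha_1\alpha_2(\alpha_1-\alpha_2)$ and
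\[
C(E)=-J_{ab}D+\alpha_1\alpha_2(\beta_2-\beta_1)+\beta_1\beta_2(\alpha_1-\alpha_2).
\]
In 3.2 take $r=0$ and $m=(-\alpha_2,\alpha_1)/D$. Then
\[
A=-\frac{\Delta_b}D,\qquad
\lambda=\frac{\alpha_1\alpha_2(\beta_2-\beta_1)}D,\qquad
\lambda^2-(\alpha^2\beta,m)=A\,\frac{\beta_1\beta_2(\alpha_2-\alpha_1)}D .
\]
Therefore $\Lambda=C(E)/\Delta_b$.
\end{pf}

Suppose that $K=\{1,2,3,4\}$ carries a coupling of type (E1), and that another
point is coupled to $K$ by $y_1,\dots,y_4$. List the vertices of a face of $K$ in
the order of their opposite edges $c_1,c_2,c_3$. The faces omitting $4,1,2,3$
then give the triples
\begin{equation}\label{faces}
(y_1,y_2,y_3),\quad(y_4,y_3,y_2),\quad(y_3,y_4,y_1),\quad(y_2,y_1,y_4).
\end{equation}

\begin{stat}{3.4. Lemma}
If a $5$-set $E\subset\hat I$ has $C(E)\ne0$, then $E$ is exceptional and
$\g=\slt$.
\end{stat}
\begin{pf}
By 2.3(b) choose $b\in E$ with $\operatorname{Re}\Lambda_b<0$, and write
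$E\setminus b=\{1,2,3,4\}$. A gauge transformation achieves $J_{i4}=J_{kl}=c_i$.
The $c_i$ are distinct because $\Delta_b=\pm8V(c)$. Let $y_i=J_{ib}$.

Apply a further gauge transformation with $u_i=c_i-\frac12\sum c_k$ for
$i=1,2,3$, choosing the other $u_j$ so that $3$ becomes the root. With $o=3$,
$a=4$ we are in the setting of 3.3, and
\[
\alpha_i=2(c_i-c_3),\qquad\beta_i=y_i-y_3+c_i-c_3,\qquad
D=2(d_1y_1+d_2y_2+d_3y_3).
\]
By 3.3 for $\q=\slt$ and 1.6(a), we must have $D=0$. The same argument applies to
each face, so $(d_1,d_2,d_3)$ annihilates all four triples (\ref{faces}). Adding
the first equation to each of the others gives $d_i(y_i+y_4-y_k-y_l)=0$. Thus
$y_1=\dots=y_4$, and $E$ is exceptional with centre $b$.

Now root $E$ at its centre. Number the $c_i$ so that $2c_3\ne c_1+c_2$, and shift
them so that $c_3=0$. Apply 3.3 with $3,4$ in the roles of $a,b$. Here
$\alpha=(c_2,c_1)$, $\beta=(c_1,c_2)$, $D=c_2^2-c_1^2\ne0$, and $\Lambda_4=2$.
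If $\g\ne\slt$, we may take $\gamma=1$, which contradicts 1.6(d).
\end{pf}

Call $j\notin E$ a \emph{twin} of $p\in E$ if $J_{jk}-J_{pk}$ does not depend on
$k\in E\setminus p$. This notion is gauge invariant.

\begin{stat}{3.5. Lemma}
If $E$ is exceptional, every $j\in\hat I\setminus E$ is a twin of some point of $E$.
\end{stat}
\begin{pf}
Suppose that $j$ is not a twin. Root at the centre $o$ of $E=\{o,1,2,3,4\}$, with
$J_{i4}=J_{kl}=c_i$ and $\sum c_i=0$. Put $y_i=J_{ij}$ and
$E_p=(E\setminus p)\cup j$. By 3.4 each $E_p$ has $C=0$ or is exceptional. There
are five ways in which $E_p$ can be exceptional.

(i) $p=o$ and the centre is $j$. Rooting at $j$ gives $y_i+y_4=y_k+y_l$. So all
$y_i$ are equal and $j$ is a twin of $o$, which is excluded.

(ii) $p=o$ and the centre is, say, $4$. Rooting at $4$ gives $J_{kl}=2c_i$ and
$J_{ij}=y_i-c_i-y_4$. Hence $y_i=y_4+3c_i$. By (\ref{tri}) the set $E_4$ has
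$\Lambda_j=12$, which is impossible by 3.4 and 2.4.

(iii) $p\ne o$ and the centre is $j$. This is (ii) with $E$ and $E_p$
interchanged, so it is impossible.

(iv) $p\ne o$ and the centre is $o$. Then $j$ is a twin of $p$, which is
excluded.

(v) $p\ne o$ and the centre is one of the three remaining points of
$\{1,2,3,4\}$. Say $p=4$ and the centre is $1$. Rooting at $1$ and equating
opposite edges gives, with $d=d_1$,
\begin{equation}\label{v}
y_1=-2c_1,\qquad y_2=-2c_1+d,\qquad y_3=-2c_1-d .
\end{equation}
So in case (v) some entry of the relevant triple (\ref{faces}) equals the
corresponding entry of $-2c$.

By 2.3(c) some $E_p$ is exceptional, and after renumbering we may assume
(\ref{v}). By (i) and (ii), $C(E_o)=0$. Rooting at $4$ we find
\[
0=C\bigl(2c,(y_i-c_i-y_4)_i\bigr)=\tfrac32\,d\,(4c_1y_4+5c_1^2-d^2).
\]
Since $d\ne0$, this forces $c_1\ne0$. Rescale $J$ so that $c_1=1$. Then
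$y_4=(d^2-5)/4$ and $-2c=(-2,1+d,1-d)$. The $c_i$ are distinct, so $d\ne0,\pm3$.

The set $E_2$ has the triple $(y_3,y_4,y_1)=(-2-d,(d^2-5)/4,-2)$. For it
\[
C=\tfrac3{16}(d^2-1)(d^2-9),\qquad V(c)=\tfrac14d(9-d^2).
\]
Suppose that $E_2$ is exceptional. Then it is of type (v), so $\Lambda_j=2$, which
gives $d=1/3$. But the triple $(-\frac73,-\frac{11}9,-2)$ differs from
$-2c=(-2,\frac43,\frac23)$ in each entry. Hence $C(E_2)=0$ and $d=\pm1$.
Interchanging $2$ and $3$ if necessary, we are left with the single configuration
\[
c=(1,-1,0),\qquad(y_1,y_2,y_3,y_4)=(-2,-1,-3,-1).
\]
All couplings within $T=(4,2,j)$ equal $-1$. Add $1$ to all couplings not
involving $o$, and take $a=1$, $b=3$. Then $\alpha=(2,1,-1)$ and
$\beta=(1,2,-2)$. Lemma 3.2 applies with $m=(-\frac13,\frac23,0)$ and
$r=(0,\rho,\rho)$ for any $\rho$. It gives $\kappa=-12\rho$, while $\Lambda$ does
not depend on $\rho$. This contradicts 1.6(b).
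\end{pf}

\begin{pf}[End of the proof of Theorem 3.1]
We use induction on $N$. Setting some spins equal to zero shows that every
restriction of $J$ satisfies (4). So we may assume that $J$ has no proper module.
By 2.5 and 3.4 we may also assume that $\g=\slt$ and that some $5$-set $E\ni0$ is
exceptional. By 2.4 it remains to show that $\hat I=E$.

By 3.5 there is a map $\pi:\hat I\to E$, identical on $E$, such that each
$j\notin E$ is a twin of $\pi(j)$. Choose the gauge so that
$J_{jk}=J_{\pi(j)k}$ for $k\in E\setminus\pi(j)$.

Let $j,j'\notin E$ with $p=\pi(j)\ne p'=\pi(j')$. The set
$E'=(E\setminus p)\cup j$ is exceptional, so relative to $E'$ the point $j'$ is a
twin of some $p''\in E'$. If $p''\ne p'$, then $J_{p'k}-J_{p''k}$ takes the same
value at two points $k,k'\in E\setminus\{p,p',p''\}$. This gives
$\Delta(p',p'',k,k')=0$, contrary to 2.4. So $p''=p'$, and
$J_{j'j}=J_{p'j}=J_{p'p}$.

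We have proved that $J_{ij}=J_{\pi(i)\pi(j)}$ whenever $\pi(i)\ne\pi(j)$. In an
arbitrary gauge, $M\subset I$ is a module iff $J_{ik}-J_{i0}$ is independent of
$i\in M$ for each $k\in I\setminus M$. Hence the sets $\pi^{-1}(p)$, $p\ne0$, are
modules, and so is their union. None of them is proper. Thus the four sets are
singletons and their union is $I$.
\end{pf}

\section{Main example: Heisenberg models on graphs with prescribed orbits}

Theorem 3.1 says nothing about a particular product of orbits, such as a product
of unit spheres. To treat these we pass to the nilpotent cone $\cN\subset\slt$.

\begin{stat}{4.1. Theorem}
Suppose that the graph whose edges are the pairs with $J_{ij}\ne0$ contains an
induced path on four vertices. Then for every simple $\g$ and all nonzero orbits
$O_i$ the Hamiltonian $H_J$ is not rationally integrable on
$O_1\times\dots\times O_N$.
\end{stat}
\begin{pf}
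Otherwise this product consists of tame points of $\g^N$. So do its nonzero
multiples, since $v_J$ is homogeneous. Let $\theta$ be the highest root. As $O_i$
spans $\g$, it contains a point $x_i$ with nonzero component in $\g_\theta$. The
curve $\eps^2\Ad(\theta^\vee(\eps^{-1}))x_i$ is polynomial in $\eps$, and its
value at $0$ is this component. We may conjugate the $N$ curves independently. By
1.3, all points of the $N$-th power of the minimal nilpotent orbit, and of its
closure, are tame. This closure contains $\cN^N$ for the subalgebra $\slt$ of
$\theta$.

Let the path be $2-1-4-3$. Set the other spins to zero and put
$s_i=\det(\psi_i,\cdot)\psi_i$ with $\psi_i\in\C^2$. By 1.5(a) the system
$\dot\psi_i=\sum_jJ_{ij}\det(\psi_j,\psi_i)\psi_j$ is tame. By 1.5(b) so is its
limit in which $\psi_4=(p,q)$ is infinitely small. In this limit take the
solution
\[
\psi_1=k(c,\sigma),\quad\psi_2=k(-\sigma,c),\quad\psi_3=(k',0),\qquad
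c=\cos t,\quad\sigma=\sin t,
\]
where $k^2=-1/J_{12}$ and $k'$ is any constant. With $\kappa=J_{14}k^2\ne0$,
\[
\dot p=J_{34}k'^2q+\kappa c(cq-\sigma p),\qquad\dot q=\kappa\sigma(cq-\sigma p).
\]
Put $J_{34}k'^2=\eps^{-4}$, $\sigma=\eps\tau$, $q=\eps^3Q$, and multiply the
field by $\eps$. On the variety $c^2+\eps^2\tau^2=1$ we obtain
\[
\tau'=c,\quad c'=-\eps^2\tau,\quad
p'=Q+\eps^2\kappa c(\eps^2cQ-\tau p),\quad Q'=\kappa\tau(\eps^2cQ-\tau p).
\]
For $\eps=0$, $c=1$ this is $p''=-\kappa\tau^2p$. It is tame by 1.5(b), contrary
to 1.6(c).
\end{pf}

For lattices much more is true.

\abz{4.2. Definition} A graph $\Gamma$ on $N\ge4$ vertices, without cycles of
length $3$ or $5$, is \emph{admissible} if its vertices can be numbered as
follows. The first three span a path. For each $j\ge4$, in the graph $\Gamma_j$
spanned by $1,\dots,j$, some vertex is at distance $3$ from $j$, and no other
vertex has the same neighbours as $j$.

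\abz{4.3. Example} Let $\Gamma$ be a Cartesian product of paths and of cycles of
length at least $6$, with some factor having at least $5$ vertices. This includes
open chains, rings, and hypercubic lattices with free or periodic boundary
conditions. Then $\Gamma$ is admissible.

Indeed, number that factor consecutively, and attach the other factors one at a
time, layer by layer. If the layers are paths, fill each new one from its middle
vertex outwards; otherwise use any order. A new vertex $j=(v,k+1)$ is at distance
$3$ from $(w,k)$, where $w$ is at distance $2$ from $v$. A vertex with the same
neighbours as $j$ would have to be $(v',k)$, with $v'$ a leaf attached to $v$. In
that case the layers are paths, and $j$ has a neighbour in its own layer which is
not adjacent to $(v',k)$.

\medskip
Here is the second main result.

\begin{stat}{4.4. Theorem}
Let $\Gamma$ be admissible, and let $H=\sum\langle s_i,s_j\rangle$, summed over
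the edges of $\Gamma$. On any product of nonzero orbits of $\slt$, every rational
first integral of $H$ is algebraically dependent on $H$ and the three components
of the total spin.
\end{stat}

Write $\rho(v)$ for the transcendence degree of the field of rational first
integrals of $v$. We need the following form of Ziglin's lemma \cite{Z}.

\begin{stat}{4.5. Lemma}
Let $\eps:\cX\to\C$ be smooth with irreducible fibres, and let $v$ be tangent to
them. Suppose that over $\C^*$ the pair $(\cX,v)$ is isomorphic to
$(\C^*\times X,\eps^kw)$. Then $\rho(w)\le\rho(v|\cX_0)$.
\end{stat}
\begin{pf}
Let $K\subset\C(\cX)$ be generated by $\eps$ and the rational first integrals of
$w$. Consider the valuation along $\cX_0$. The residue field of $K$ consists of
first integrals on $\cX_0$. The transcendence degree of $\C(\cX_0)$ over it is at
most that of $\C(\cX)$ over $K$, which is $\dim X-\rho(w)$.
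\end{pf}

\begin{pf}[Proof of Theorem 4.4]
Let $\rho_j$ be the value of $\rho$ for the system of $\Gamma_j$ on $\cN^j$. We
shall show that $\rho_j\le4$ for all $j\ge3$. Lemma 4.5, applied to the surfaces
$\eps O_i$ tending to $\cN\setminus0$, then gives $\rho\le4$ on the given product.
This suffices, because $H$ and the total spin are independent. Indeed, otherwise
$v_J$ would be tangent to the $G$-orbits, and then $\rho\ge2N-3>4$.

\emph{Step 1: the path $1-2-3$.} With $S=s_1+s_2+s_3$ and $\sigma=s_1+s_3$, the
solution is
\[
s_2(t)=e^{t\ad S}s_2,\qquad s_i(t)=e^{t\ad S}e^{-t\ad\sigma}s_i\quad(i=1,3).
\]
For very general initial data, $s_2(t)$ and $\langle s_1(t),s_2(t)\rangle$ are
nonconstant Laurent polynomials in two exponentials with incommensurable
exponents. The closure of the trajectory has dimension at least $2$, so
$\rho_3\le4$.

\emph{Step 2: an invariant binary form.} Let $j\ge4$. Make $s_j$ infinitely small
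and write it as $\det(\psi,\cdot)\psi$. We get the system of $\Gamma_{j-1}$ for
$x\in\cN^{j-1}$, together with $\dot\psi=B_j(x)\psi$. By 4.5 we have
$\rho_j\le\rho_{j-1}$ unless some rational first integral of this system depends
on $\psi$.

Suppose that one does, and write it as a ratio of coprime polynomials in $\psi$
over $\C(\cN^{j-1})$. The time derivative preserves the degree in $\psi$, so it
multiplies the numerator and the denominator by a function of $x$. Take a top
homogeneous component and clear denominators. We get a nonzero binary form
$P(x,\psi)$ of positive degree with regular coefficients and the following
property. Along each trajectory $x(t)$, with fundamental matrix $\Psi(t)$ of the
equation for $\psi$, the forms $P(x(t),\Psi(t)\,\cdot\,)$ are mutually
proportional.

\emph{Step 3: a special trajectory.} Choose a path $j-a-l-m$ with $m$ at distance
$3$ from $j$. Divide the vertices of $\Gamma_{j-1}$ other than $a,m$ into the
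sets $L$, $D$, $R$ of those adjacent to both, exactly one, or neither of $a,m$.
Put $Y=e^{2t}/2$ and
\[
s_a=e^{Y\ad e}f,\quad s_m=e^{Y\ad e}(h+e-f),\quad s_l=\dot Ye,\quad
s_i=\kappa_ie\quad(i\in R),
\]
with very general constants $\kappa_i$. Let the other spins be zero. Since
$s_a+s_m=h+(1-2Y)e$, this is a solution $x^0(t)$ in $\cN^{j-1}$.

Let $k\in D\cup\{j\}$. There are no cycles of length $3$ or $5$, so all
neighbours of $k$ other than $a$ or $m$ lie in $R$. Let $\mu_k$ be the sum of
their $\kappa_i$. The substitution $\psi=e^{Ye}(p,q)$ turns $\dot\psi=B_k\psi$
into
\begin{equation}\label{bes}
\ddot q=\pm(\mu_k-e^{2t})q,
\end{equation}
with $+$ if $k$ is adjacent to $a$ and $-$ if it is adjacent to $m$. In the
variable $z=e^t$ these are Bessel equations of orders $\sqrt{\pm\mu_k}$ and
arguments $z$ or $\mathrm iz$. Each has Galois group $SL_2$ over $\C(z)$.

Let $K$ be the differential field generated over $\C(z)$ by the solutions of
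(\ref{bes}) for $k\in D$. We claim that the equation for $j$ still has group
$SL_2$ over $K$. Otherwise, by Kolchin's theorem on subdirect products of simple
groups \cite{K}, its symmetric square would be equivalent over $\C(z)$ to that of
the equation for some $k\in D$. If $k$ is adjacent to $m$, the exponential
factors at infinity, $e^{\pm2\mathrm iz}$ and $e^{\pm2z}$, are different. If $k$ is
adjacent to $a$, then $\mu_k$ and $\mu_j$ are different linear forms in the
$\kappa_i$, by admissibility. So $2(\sqrt{\mu_j}\pm\sqrt{\mu_k})\notin\Z$, and
the monodromies at $z=0$ are different. This proves the claim.

\emph{Step 4: the variational equation along $x^0$.} We show that it is solved in
a Liouvillian extension of $K$. For $k\in D$ it reads
$\delta\dot s_k=[B_k,\delta s_k]$ and is solved in $K$. These variations enter
the other equations as inhomogeneous terms.

After $D$ is deleted, $s_a+s_m$ and the spins of $L\cup R$ obey a closed system
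of the form (\ref{eom}). Along $x^0$ they lie in $\C h+\C e$ and have constant
$h$-components. The linearization of this system is therefore block triangular
with respect to the $f$-, $h$- and $e$-components, with constant diagonal blocks.
Finally, $\delta s_a$ is found by quadratures, since $B_a\in\C e$.

\emph{Step 5: the contradiction.} As $\cN^{j-1}$ is irreducible, there is an
analytic family of trajectories $x(t,\eps)$ with $x(t,0)=x^0(t)$ along which $P$
does not vanish identically. By Step 4 and variation of constants, its Taylor
coefficients in $\eps$ lie in Liouvillian extensions of $K$. So do the
coefficients of the first nonzero term $P_0(t,\psi)$ in the expansion of
$P(x(t,\eps),\psi)$.

By Step 2 the forms $P_0(t,\Psi(t)\,\cdot\,)$ are mutually proportional, where
$\Psi$ is taken along $x^0$. Hence $P_0(t,\psi(t))=0$ for some nonzero solution
of $\dot\psi=B_j\psi$. The ratio of the components of this solution is then
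algebraic over a Liouvillian extension of $K$. This is impossible for an equation
with Galois group $SL_2$.
\end{pf}

\abz{4.6. Remark} We finish with the scope of the results.
\begin{enumerate}
\item Rational integrals on real orbits extend to the complexification. So for
real $J\notin\cC(\g)$ and the compact form of $\g$, rational integrability fails
on almost every product of orbits. Theorems 4.1 and 4.4 apply to spheres of
arbitrary radii.
\item Condition (2) of Theorem 3.1 is equivalent to the existence of a complete
involutive set of integrals analytic near $0\in\g^N$. Indeed, by Ziglin's lemma
\cite{Z}, suitable polynomials in such integrals have independent lowest-order
terms, and these are commuting polynomial integrals. We make no claim about
integrals that are merely smooth, or analytic on a single real product of
orbits.
\item On special products of orbits, couplings outside $\cC(\g)$ may be
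integrable when Theorem 4.1 does not apply. Such cases are not classified here.
\end{enumerate}

\end{document}
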